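\documentclass[11pt,reqno,a4paper]{article}
\usepackage{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\loc}{\mathcal L}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Beta}{\operatorname{Beta}}

\begin{document}
\title{Hidden covariances and exact steady states\\ for harmonic, KMP and exclusion chains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We describe the boundary driven harmonic model, the KMP model and the symmetric exclusion process on a chain by a hidden parameter model whose parameter is a Hermitian matrix, and we compute its stationary measure for every system size. It is the law of $(1+RR^*)^{-1}$, where $R$ is the quotient of two independent triangular Gaussian matrices, and it has an explicit density. The result holds in continuous time for the harmonic model with $s=1/2$ and for the exclusion process with arbitrary reservoirs. For the KMP model it holds whenever neighbouring bonds are updated alternately. The same matrix is the two-point function of a noisy chain of free fermions, whose fluctuating quantum steady state is therefore obtained exactly. We deduce the steady state and the pressure of chains driven by two non-commuting temperature matrices, a closed formula for all loop correlations, and the joint law of the entanglement spectrum of every set of sites.
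\end{abstract}

\section{Introduction}
The non-equilibrium steady states of the KMP model \cite{KMP} and of the harmonic models \cite{FG,FFG} are mixtures of product measures. The mixing measure is the stationary measure of an auxiliary Markov process, the hidden parameter model. This was discovered for KMP in \cite{DFG} and extended by Giardin\`a, Redig and van Tol \cite{GRT} to a large class of models on general graphs. Computing the mixing measure is a separate problem. It has been solved for the harmonic chains, where the answer is an ordered Dirichlet distribution \cite{CFGGT,CFFGR,GRT}, and a recent account \cite{RT} lists these chains as the only solved case. The multispecies harmonic process is studied in \cite{CFG}. For the exclusion process, whose steady state is given by the matrix ansatz \cite{DEHP}, hidden variables are discussed in \cite{DFG}, and a mixture of Bernoulli measures is found in \cite{FGC}.

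The same problem appears in a harder form in quantum transport. A chain of free fermions with noisy hopping, coupled to two reservoirs, is in a Gaussian state with a random two-point matrix. The main examples are the quantum symmetric simple exclusion process (QSSEP) of Bernard and Jin \cite{BJ1} and the random circuits of Gullans and Huse \cite{GH}; see \cite{BB} for a review. For the QSSEP, the cumulants of this matrix are known to leading order in the system size \cite{BJ2,Bi}, and its limiting spectrum was derived from them in \cite{BH}. To our knowledge, its stationary law has not been found in closed form at finite size for any such diffusive chain.

In this paper we solve the classical and the quantum problem together, for a family of chains that contains the harmonic one. We first observe that the harmonic model with $s=1/2$ is the energy process of a chain of oscillators subject to random rotations of neighbouring pairs. Given the rotations, the oscillators are Gaussian. We call their random covariance matrix $G$ the \emph{hidden covariance}. When the rotations act on fermions, $G$ is the two-point matrix, and the occupation numbers perform the symmetric exclusion process.

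Our main result, Theorem \ref{main}, gives the stationary law of $G$. In the simplest case, with $N$ sites and reservoir parameters $0$ and $1$,
\begin{equation}\label{intro1}
G\overset{d}{=}(1+RR^*)^{-1},\qquad R=T^{-1}T',
\end{equation}
where $T,T'$ are independent upper triangular matrices with independent standard complex Gaussian entries. The eigenvalues of $G$ then have joint density proportional to
\begin{equation}\label{intro2}
\prod_{i<j}(\lambda_i-\lambda_j)\Big(\log\frac{\lambda_i}{1-\lambda_i}-\log\frac{\lambda_j}{1-\lambda_j}\Big)
\qquad\text{on }(0,1)^N .
\end{equation}
A change in the diagonal entries of $T$ and $T'$ covers arbitrary boundary rates. Another such change covers Haar distributed rotations, that is the KMP model, provided neighbouring bonds take turns. The order statistics of \cite{CFGGT,GRT} and the steady state of \cite{DEHP} are both functionals of the one matrix \eqref{intro1}.

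Several ingredients come from elsewhere. Gaussian mixtures for oscillators with conservative noise appear in \cite{BKLL}, and averaging a noisy fermion chain to obtain exclusion is the idea of \cite{BJ1}. The KMP model with parallel updates is related to the solvable Beta random walk in random environment, see \cite{BC}. Stationarity on a strip is proved through local exchanges of parameters along a path in \cite{BCY}, and we follow that pattern. The integrals we use belong to the classical analysis of the cone of positive matrices \cite{FK}. Spectra of triangular Gaussian matrices were shown to be biorthogonal ensembles \cite{Bo} in \cite{Ch}.

We do not solve the KMP model with independent unconstrained clocks, nor the QSSEP with Brownian noise. All our results concern the chain.

Section \ref{genst} defines the dynamics. Section \ref{sec2} introduces the hidden covariance and relates it to the classical and quantum models. Its invariant measure is computed in Section \ref{sec3}. In Section \ref{sec4} we pass from the hidden covariance to matrix-valued hidden temperatures, and in Section \ref{sec5} we study its spectrum.

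\subsection{General structure of the models}\label{genst}
The sites are $1,\dots,N$. For $i=0,\dots,N$, bond $i$ joins $i$ and $i+1$, where $0$ and $N+1$ are reservoirs with parameters $\theta_L,\theta_R\ge0$. A configuration is a vector $z\in\C^N$. The real and imaginary parts of $z_x$ are the position and momentum of an oscillator with energy $\zeta_x=|z_x|^2$. We write $\nu_\Theta$ for the centred, circularly symmetric complex Gaussian law with $\E[zz^*]=\Theta$, and $1$ for identity matrices.

An \emph{update of bond $i$ with strength $u\in(0,1)$} draws $\omega$ uniformly from the unit circle and multiplies the column $(z_i,z_{i+1})$ by
\begin{equation}\label{gate}
U(u,\omega)=\begin{pmatrix}\sqrt{1-u}&\omega\sqrt u\\-\bar\omega\sqrt u&\sqrt{1-u}\end{pmatrix}.
\end{equation}
At a boundary bond, $z_0$ or $z_{N+1}$ is freshly sampled from $\nu_{\theta_L}$ or $\nu_{\theta_R}$ and is discarded after the update.

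Fix $b_L,b_R>0$. Put $b_0=b_L$, $b_N=b_R$, and $b_i=1$ for the other bonds. We consider two dynamics, indexed by $\delta\ge0$.

\medskip\noindent\textbf{Harmonic dynamics} ($\delta=0$). In continuous time, and independently for each $i$, bond $i$ is updated with strength $u$ at rate
\[
M_i(du)=\frac{(1-u)^{b_i-1}}{u}\,du .
\]
Since $\int\sqrt u\,M_i(du)<\infty$, the sizes of the updates in a finite time interval are summable, and the process is well defined.

\medskip\noindent\textbf{Alternating dynamics} ($\delta>0$). Each update of bond $i$ has an independent strength with law $\Beta(\delta,b_i)$, and neighbouring bonds take turns. To keep track of the turns, let $\sigma_x=1$ if the left bond of $x$ was updated more recently than its right bond, and $\sigma_x=0$ otherwise. Put $\sigma_0=1$ and $\sigma_{N+1}=0$. Bond $i$ is \emph{enabled} if $(\sigma_i,\sigma_{i+1})=(1,0)$. Its update turns this pair into $(0,1)$, except that $\sigma_0$ and $\sigma_{N+1}$ never change. We allow any infinite sequence of enabled updates that is chosen independently of the other randomness. Three examples are:
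\begin{itemize}
\item the sweep $0,1,\dots,N$, which leads from $\sigma\equiv0$ back to $\sigma\equiv0$;
\item the brick wall, in which odd and even bonds are updated in turn;
\item the continuous time process in which each enabled bond is updated at rate one. Here $\sigma$ is the open totally asymmetric exclusion process.
\end{itemize}

For $\delta=b_i=1$, multiplying \eqref{gate} by an independent uniform diagonal unitary gives a Haar distributed element of $U(2)$. All laws found below are invariant under diagonal unitaries, so the results apply to Haar updates as well.

\section{The hidden covariance model}\label{sec2}
We show that the models of interest are governed by one matrix-valued Markov process.

\subsection{Oscillators, harmonic model and KMP model}
\begin{proposition}\label{energy}
Let $b_L=b_R=1$. Under the harmonic dynamics, the energies $(\zeta_x)$ form the boundary driven continuous harmonic process with $s=1/2$. For $\delta=1$, an update acts on the energies as a KMP update.
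\end{proposition}
\begin{proof}
An update conserves $\zeta_i+\zeta_{i+1}$. Let $y$ and $y'$ be the values of $\zeta_i/(\zeta_i+\zeta_{i+1})$ before and after it. Then
\[
y'=y+u(1-2y)+2\sqrt{u(1-u)y(1-y)}\,\cos\phi
\]
with $\phi$ uniform. Given $u$, the density of $y'$ is therefore
\[
\frac{\mathbf 1(u_-<u<u_+)}{\pi\sqrt{(u_+-u)(u-u_-)}},\qquad
u_\pm=\big(\sqrt{y(1-y')}\pm\sqrt{y'(1-y)}\big)^2 .
\]
Its integral against $du$ is $1$, which is the uniform redistribution of KMP. Its integral against $du/u$ is $(u_+u_-)^{-1/2}=|y'-y|^{-1}$. This is the jump kernel obtained when each of the two sites passes a fraction $v$ of its energy to the other at rate $dv/v$, which is the harmonic rule. At the boundary the same rules are applied with a fresh exponential energy, as for the reservoirs of \cite{GRT}.
\end{proof}

\begin{definition}
The \emph{hidden covariance model} is the process $\Theta$ of positive semidefinite $N\times N$ matrices with the following updates. At a bulk bond, $\Theta\mapsto U\Theta U^*$, where $U$ is \eqref{gate} acting on the coordinates $i,i+1$. At bond $0$,
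\begin{equation}\label{bdry}
\Theta\mapsto A\Theta A+u\theta_L\,e_1e_1^*,\qquad A=\operatorname{diag}(\sqrt{1-u},1,\dots,1).
\end{equation}
Bond $N$ acts in the same way on the last coordinate, with $\theta_R$.
\end{definition}

Given the strengths and phases, the oscillators evolve linearly with additive Gaussian noise, and these rules describe their covariance. Hence Gaussian mixtures propagate: from the initial law $\nu_\Theta$, the law at time $t$ is
\begin{equation}\label{propag}
\E_\Theta\big[\nu_{\Theta(t)}\big].
\end{equation}
We reserve the letter $G$ for the hidden covariance with $\theta_L=0$, $\theta_R=1$ and $0\le G\le1$. Its boundary updates are $G\mapsto AGA$ on the left and, with $A$ acting on the last coordinate, $1-G\mapsto A(1-G)A$ on the right. For general reservoirs,
\begin{equation}\label{affine}
\Theta=\theta_L(1-G)+\theta_RG
\end{equation}
follows the rules of the definition.

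\subsection{Fermions and the exclusion process}
Let $\theta_L,\theta_R\in[0,1]$ and replace $z_x$ by a fermionic annihilation operator $c_x$. An update applies the second quantization of \eqref{gate}. A reservoir supplies a fresh mode with mean occupation $\theta_L$ or $\theta_R$, which is traced out afterwards. These operations preserve gauge invariant Gaussian states, and the matrix $\Theta_{xy}=\langle c_y^*c_x\rangle$ follows the hidden covariance model. The law of $\Theta$ is thus the law of the random quantum state.

In such a state the occupation numbers $\eta\in\{0,1\}^N$ have the determinantal law $\mathbb D_\Theta$, defined by
\[
\mathbb D_\Theta(\eta_x=1\text{ for all }x\in I)=\det\Theta_I ,
\]
where $\Theta_I$ is the principal submatrix indexed by $I$. The next statement does not need the quantum formalism.

\begin{proposition}\label{ssep}
Consider the symmetric exclusion process with unit jump rates, in which particles enter site $1$ at rate $\theta_L/b_L$ and leave it at rate $(1-\theta_L)/b_L$, and similarly at site $N$. Started from $\mathbb D_\Theta$, its law at time $t$ is $\E_\Theta[\mathbb D_{\Theta(t)}]$, where $\Theta(t)$ follows the harmonic dynamics.
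\end{proposition}
\begin{proof}
Let $I^i$ be the image of $I$ under the transposition of $i$ and $i+1$. A bulk update leaves $\det\Theta_I$ unchanged if $I^i=I$. Otherwise, expand the determinant in the row and column that change, and average over $\omega$. In both cases the result is $(1-u)\det\Theta_I+u\det\Theta_{I^i}$. If $1\in I$, the update \eqref{bdry} gives $(1-u)\det\Theta_I+u\theta_L\det\Theta_{I\setminus\{1\}}$, and the right boundary is analogous. Since $\int u\,M_i(du)=1/b_i$, the functions $\E_\Theta\det\Theta_I(t)$ solve the same closed linear system as the moments $\E\prod_{x\in I}\eta_x(t)$.
\end{proof}

\subsection{Loss of memory}
Two copies of $z$ driven by the same randomness differ at time $t$ by $S_t(z(0)-z'(0))$, where $S_t$ is a product of unitaries and matrices of the type $A$. Two copies of $\Theta$ differ by $S_t(\Theta(0)-\Theta'(0))S_t^*$. Uniqueness of steady states, and convergence to them, therefore follow from the next lemma.

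\begin{lemma}\label{memory}
For both dynamics, $\E\tr S_tS_t^*\to0$.
\end{lemma}
\begin{proof}
Let $f_x=\E(S_tS_t^*)_{xx}$ and $f_0=f_{N+1}=0$. For the harmonic dynamics $f$ solves the discrete heat equation with absorbing ends.

For the alternating dynamics, condition on the sequence of bonds. An update of bond $i$ moves each non-reservoir member of the pair $f_i,f_{i+1}$ towards the other by the fraction $\delta/(\delta+b_i)\in(0,1)$. This lowers $\sum_xf_x^2$ by at least a constant times $(f_i-f_{i+1})^2$. Hence the difference across the updated bond tends to zero, and so do the increments of $f$. In any stretch of updates, the numbers of uses of two neighbouring bonds differ by at most one. So every bond is used in every stretch of length $(N+1)^2$. It follows that all differences $f_i-f_{i+1}$ tend to zero, and $f\to0$.
\end{proof}

\section{The invariant measure of the hidden covariance model}\label{sec3}
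We introduce a family of matrix laws and show that an enabled update only changes its parameters. The harmonic case is then obtained by letting $\delta\to0$.

\subsection{Quotients of triangular matrices}
For a positive definite $d\times d$ matrix $H$, let $D_j(H)$ be its leading principal minor of size $j$, with $D_0=1$. Put
\[
\pi_j(H)=\frac{D_j(H)}{D_{j-1}(H)},\qquad \Delta_p(H)=\prod_{j=1}^d\pi_j(H)^{p_j}\quad(p\in\R^d).
\]
If $H=B^*B$ with $B$ upper triangular, then $\pi_j(H)=|B_{jj}|^2$. The measure $d^*H=(\det H)^{-d}dH$ is invariant under inversion and under $H\mapsto BHB^*$ for invertible $B$.

For real $n>d-1$, the Wishart law $\mathcal W(n,G)$ has density proportional to
\[
(\det G)^{-n}(\det X)^ne^{-\tr G^{-1}X}
\]
with respect to $d^*X$, with a constant that does not depend on $G$. For integer $n$ it is the law of $\sum_{i\le n}w_iw_i^*$ with $w_i$ independent of law $\nu_G$. We write $\Gamma(a)$ for the Gamma law with shape $a$ and scale one.

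\begin{definition}\label{family}
Let $r>0$ and $a\in(0,r)^d$. Let $T,T'$ be upper triangular $d\times d$ matrices, all of whose entries on and above the diagonal are independent. Above the diagonal they are standard complex Gaussians. On the diagonal they are positive, with
\[
T_{jj}^2\sim\Gamma(a_j),\qquad (T'_{jj})^2\sim\Gamma(r-a_j).
\]
We denote by $\Xi(a,r)$ the law of $G=(1+RR^*)^{-1}$, where $R=T^{-1}T'$.
\end{definition}

Multiplying the rows of $T$ and $T'$ by common phases, and the columns of $T'$ by further phases, does not change $G$. So for $a_j=1$ and $r=2$ this is the law \eqref{intro1}.

\begin{lemma}\label{basic}
In the setting of Definition \ref{family}, put $n=r+d-1$, $p_j=a_j+j-1$ and $H=G(1-G)^{-1}$.
\begin{itemize}
\item[a)] The law of $H$ is proportional to $\Delta_p(H)\det(1+H)^{-n}\,d^*H$. Equivalently, the Lebesgue density of $G$ on $\{0<G<1\}$ is proportional to
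\begin{equation}\label{dens}
(\det G)^{-d}\,\det(1-G)^{r-1}\,\Delta_p\big(G(1-G)^{-1}\big).
\end{equation}
\item[b)] Given $G$, the matrix $X=T^*T$ has law $\mathcal W(n,G)$. Moreover $\Xi(a,r)$ is the only law of a positive definite matrix $G$ for which $\E\,\mathcal W(n,G)$ is the law of $T^*T$.
\item[c)] If $J$ reverses the order of the coordinates, then $J(1-G)J$ has law $\Xi(\tilde a,r)$ with $\tilde a_j=r-a_{d+1-j}$.
\end{itemize}
\end{lemma}
\begin{proof}
Let $X'=T'T'^*$. The Jacobians of the two Cholesky factorizations are
\[
dX=2^d\prod_jT_{jj}^{2(d-j)+1}\,dT,\qquad dX'=2^d\prod_j(T'_{jj})^{2j-1}\,dT'.
\]
So, up to constants, $X$ and $X'$ have the laws
\[
\prod_jT_{jj}^{2p_j}\,e^{-\tr X}\,d^*X,\qquad \prod_j(T'_{jj})^{2(n-p_j)}\,e^{-\tr X'}\,d^*X'.
\]
We have $H^{-1}=RR^*$, and hence $X'=TH^{-1}T^*$. For fixed $T$ this gives $d^*X'=d^*H$ and $\tr X'=\tr H^{-1}X$. Since $H=(R^{-1})^*R^{-1}$ and $R^{-1}$ is upper triangular,
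\begin{equation}\label{pivots}
\pi_j(H)=T_{jj}^2/(T'_{jj})^2 .
\end{equation}
The joint law of $(X,H)$ is therefore proportional to
\[
(\det X)^n\,e^{-\tr(1+H^{-1})X}\;\Delta_p(H)(\det H)^{-n}\;d^*X\,d^*H .
\]
As $1+H^{-1}=G^{-1}$, the conditional law of $X$ is $\mathcal W(n,G)$. Integrating out $X$ gives the law of $H$. Formula \eqref{dens} follows from $\det(1+H)=\det(1-G)^{-1}$ and $d^*H=(\det G\,\det(1-G))^{-d}dG$.

The density of a mixture $\E\,\mathcal W(n,G)$ is a constant times $(\det X)^n\,\E[(\det G)^{-n}e^{-\tr G^{-1}X}]$. The expectation is a Laplace transform, so it determines the law of $G$. This proves b).

For c), replacing $G$ by $J(1-G)J$ replaces $H$ by $\tilde H=JH^{-1}J$. Jacobi's formula for the minors of an inverse gives $\pi_j(\tilde H)=1/\pi_{d+1-j}(H)$. Also $\det(1+H)=\det(1+\tilde H)/\det\tilde H$. So $\tilde H$ has the law in a) with $\tilde p_j=n-p_{d+1-j}=\tilde a_j+j-1$.
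\end{proof}

\subsection{The effect of one update}
\begin{lemma}[Bulk]\label{bulk}
Let $G\sim\Xi(a,r)$, and suppose $a_{j+1}=a_j+\delta$ with $\delta>0$. After an update of bond $j$ with strength $u\sim\Beta(\delta,1)$, the law of $G$ is $\Xi(a',r)$, where $a'$ is $a$ with $a_j$ and $a_{j+1}$ exchanged.
\end{lemma}
\begin{proof}
The update maps $H$ to $UHU^*$. It preserves $d^*H$, $\det(1+H)$ and all $D_i(H)$ with $i\ne j$. By Lemma \ref{basic}a) it suffices to show that
\begin{equation}\label{goal}
\E\,\Delta_p(U^*HU)=\Delta_{p'}(H),
\end{equation}
where $p'_j=p_j+\delta$, $p'_{j+1}=p_{j+1}-\delta$, and the other entries are unchanged.

Take the Schur complement of the first $j-1$ coordinates in $H$, and let $\Sigma$ be its $2\times2$ block at $\{j,j+1\}$. Then $\Sigma_{11}=\pi_j(H)$ and $\det\Sigma=\pi_j(H)\pi_{j+1}(H)$. Since $p_{j+1}-p_j=1+\delta$,
\[
\pi_j^{p_j}\pi_{j+1}^{p_{j+1}}=\Sigma_{11}^{-1-\delta}(\det\Sigma)^{p_{j+1}} .
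\]
Replacing $H$ by $U^*HU$ keeps $\det\Sigma$ and the other $\pi_i$. It replaces $\Sigma_{11}$ by $v^*\Sigma v$, where $v=(\sqrt{1-u},-\bar\omega\sqrt u)$.

The variable $y=v_1/v_2\in\C$ has a uniform phase and satisfies $1+|y|^2=1/u$. Its density is thus $\frac\delta\pi(1+|y|^2)^{-1-\delta}$. Completing the square, we find $y_0\in\C$ such that
\[
v^*\Sigma v=\frac{\Sigma_{11}|y-y_0|^2+\det\Sigma/\Sigma_{11}}{1+|y|^2}.
\]
The powers of $1+|y|^2$ cancel, and
\[
\E\,(v^*\Sigma v)^{-1-\delta}
=\frac\delta\pi\int_\C\Big(\Sigma_{11}|y-y_0|^2+\frac{\det\Sigma}{\Sigma_{11}}\Big)^{-1-\delta}d^2y
=\Sigma_{11}^{\delta-1}(\det\Sigma)^{-\delta}.
\]
Multiplying by $(\det\Sigma)^{p_{j+1}}$ gives $\pi_j^{p_j+\delta}\pi_{j+1}^{p_{j+1}-\delta}$, which is \eqref{goal}.
\end{proof}

The integral in this proof is the rank one Gindikin--Karpelevich integral.

\begin{lemma}[Boundaries]\label{boundary}
Let $G\sim\Xi(a,r)$ with $d=N$, and let $u\sim\Beta(\delta,b)$.
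\begin{itemize}
\item[a)] If $a_1=b+\delta$, an update of bond $0$ leads to the law of the same family with $a_1=b$.
\item[b)] If $r-a_N=b+\delta$, an update of bond $N$ leads to the law of the same family with $r-a_N=b$.
\end{itemize}
The parameter $r$ and the other $a_j$ do not change.
\end{lemma}
\begin{proof}
By Lemma \ref{basic}b), given $G$ and $u$ the matrix $AXA=(TA)^*(TA)$ has law $\mathcal W(n,AGA)$. The first column of $T$ has a single nonzero entry. So $TA$ differs from $T$ only in that $T_{11}^2$ is multiplied by $1-u$. The product of independent $\Beta(b,\delta)$ and $\Gamma(b+\delta)$ variables has law $\Gamma(b)$. The uniqueness in Lemma \ref{basic}b) now identifies the law of $AGA$, which proves a). Part b) follows from a) and Lemma \ref{basic}c).
\end{proof}

\subsection{The steady state}
For $\delta\ge0$ and $\sigma\in\{0,1\}^N$, define
\begin{equation}\label{param}
\Xi^\delta_\sigma=\Xi(a,r),\qquad a_x=b_L+\delta(1-\sigma_x),\qquad r=b_L+b_R+\delta .
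\end{equation}
For $\delta=0$ this does not depend on $\sigma$, and we write $\Xi^0$.

\begin{theorem}\label{main}
Let $N\ge1$ and $b_L,b_R>0$.
\begin{itemize}
\item[a)] Under the harmonic dynamics, the unique stationary law of $G$ is $\Xi^0$, and the process converges to it from every initial condition. Its density on $\{0<G<1\}$ is proportional to
\[
\frac{(\det G)^{b_L-1}\,\det(1-G)^{b_R-N}}{\prod_{j=1}^{N-1}D_j\big(G(1-G)^{-1}\big)} .
\]
\item[b)] Let $\delta>0$. An enabled update which turns $\sigma$ into $\sigma'$ maps $\Xi^\delta_\sigma$ to $\Xi^\delta_{\sigma'}$. From every initial condition, the Wasserstein distance between the law of $G$ and $\Xi^\delta_\sigma$, with $\sigma$ the current state of the turns, tends to zero. In particular $\Xi^\delta_\sigma$ is the unique stationary law of any periodic schedule starting and ending at $\sigma$. With Poisson clocks on the enabled bonds, it is the stationary law of $G$ given $\sigma$.
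\end{itemize}
\end{theorem}
\begin{proof}
We start with b). If a bulk bond $j$ is enabled, then $(a_j,a_{j+1})=(b_L,b_L+\delta)$, and Lemma \ref{bulk} exchanges these values. If bond $0$ is enabled, then $a_1=b_L+\delta$, which becomes $b_L$. If bond $N$ is enabled, then $r-a_N=b_R+\delta$, which becomes $b_R$. In each case the new parameters are those of $\sigma'$. The remaining claims follow by conditioning on the sequence of bonds and using Lemma \ref{memory}.

For a), let $K_i^uF(G)$ be the mean of $F$ after an update of bond $i$ with strength $u$. The generator is
\[
\loc=\sum_{i=0}^N\int_0^1(K_i^u-1)\,M_i(du).
\]
Fix $m$. The updates are affine in $G$, so these operators act on the finite dimensional space of polynomials of degree at most $m$ in the entries of $G$. On this space $K_i^u-1=O(\sqrt u)$. The mean of $K_i^u$ under $\Beta(\delta,b_i)$ is
\[
\mathcal K_i^\delta=1+\frac1{B(\delta,b_i)}\int_0^1u^\delta(K_i^u-1)\,M_i(du).
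\]
Since $\delta B(\delta,b_i)\to1$, dominated convergence gives $\mathcal K_0^\delta\cdots\mathcal K_N^\delta=1+\delta\loc+o(\delta)$.

By b), the sweep $\mathcal K_0^\delta\cdots\mathcal K_N^\delta$ preserves $\Xi^\delta_\sigma$ with $\sigma\equiv0$. By Definition \ref{family}, these laws converge weakly to $\Xi^0$ as $\delta\to0$, and they are all supported in the compact set $\{0\le G\le1\}$. Hence $\int\loc F\,d\Xi^0=0$ for every polynomial $F$. As $\loc$ preserves the degree, $\int e^{t\loc}F\,d\Xi^0=\int F\,d\Xi^0$, and $\Xi^0$ is stationary. Lemma \ref{memory} gives uniqueness and convergence. The density is \eqref{dens} with $p_j=b_L+j-1$.
\end{proof}

Combining the theorem with \eqref{propag}, \eqref{affine} and Proposition \ref{ssep}, we obtain the steady states of the original models.

\begin{corollary}\label{ness}
Let $G$ have the law \eqref{param}, and put $\Theta=\theta_L(1-G)+\theta_RG$.
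\begin{itemize}
\item[a)] The steady state of the oscillator chain is $\E\,\nu_\Theta$.
\item[b)] The stationary random state of the fermion chain is the Gaussian state with two-point matrix $\Theta$.
\item[c)] For $\delta=0$, the steady state of the open symmetric exclusion process is $\E\,\mathbb D_\Theta$.
\end{itemize}
\end{corollary}

\begin{remark}
By \eqref{pivots}, the logarithms of the leading minors of $G(1-G)^{-1}$ have independent increments in space. For the hidden covariance this property takes the place of the spatial Markov property used in \cite{GRT}.
\end{remark}

\section{Matrix-valued hidden temperatures}\label{sec4}
We now turn the Gaussian mixture into a mixture of product measures. In this section $b_L=b_R=1$, $\delta\in\{0,1\}$ and $G\sim\Xi^\delta_\sigma$. The parameters of Lemma \ref{basic} are then the integers
\[
n=N+1+\delta,\qquad p_x=x+\delta(1-\sigma_x),
\]
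and $p_x$ is nondecreasing in $x$.

\subsection{Staircase matrices}
Let $Y$ be the $n\times N$ matrix whose column $x$ has independent standard complex Gaussians in rows $1,\dots,p_x$ and zeros below. Let $V$ be an independent Haar distributed element of $U(n)$.

\begin{lemma}\label{stair}
\begin{itemize}
\item[a)] Let $W$ be an $n\times N$ matrix whose rows, given $G$, are independent with law $\nu_G$. Then $W\overset d=VY$.
\item[b)] For $I=\{x_1<\dots<x_d\}$, the law of $G_I$ is $\Xi(a,n-d+1)$ with $a_j=p_{x_j}-j+1$.
\end{itemize}
\end{lemma}
\begin{proof}
Apply the Gram--Schmidt procedure to the columns $x_1,\dots,x_d$ of $Y$. Column $x_j$ is a standard Gaussian vector in $\C^{p_{x_j}}$, and this space contains the earlier columns. Given those columns, its $j-1$ coordinates along their orthonormalization are independent standard Gaussians. The squared length of the remainder is independent of them, with law $\Gamma(p_{x_j}-j+1)$. Hence $(Y^*Y)_I$ has the law of $T^*T$ in Definition \ref{family}, with $a_j=p_{x_j}-j+1$.

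Taking $I=\{1,\dots,N\}$ and using Lemma \ref{basic}b), we see that $Y^*Y$ has law $\E\,\mathcal W(n,G)$. This is also the law of the complex conjugate of $W^*W$. Since $\bar Y\overset d=Y$, we get $W^*W\overset d=Y^*Y$. Both $W$ and $VY$ are invariant in law under left multiplication by $U(n)$, so their laws are determined by those of their Gram matrices. This proves a).

For general $I$, the submatrix $(Y^*Y)_I$ has law $\E\,\mathcal W(n,G_I)$. Also $0<a_j<n-d+1$, because $x_j+d-j\le N$. So b) follows from the uniqueness in Lemma \ref{basic}b).
\end{proof}

\subsection{Chains with several components}
Let each site carry a vector $z_x\in\C^k$, and let every update act on all $k$ components with the same $u$ and $\omega$. The bulk conserves the Hermitian matrix $\sum_xz_xz_x^*$, that is $k^2$ real quantities. The reservoirs supply vectors with laws $\nu_{\theta_L}$ and $\nu_{\theta_R}$. Now $\theta_L$ and $\theta_R$ are positive semidefinite $k\times k$ matrices, which need not commute.

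The updates preserve covariances of the form $(1-G)\otimes\theta_L+G\otimes\theta_R$, and they act on $G$ as before. By Theorem \ref{main}, the steady state is the mixture of the Gaussian laws with these covariances. When the two temperatures are ordered, it is also a mixture of products of equilibrium marginals.

\begin{theorem}\label{temp}
Let $k\le n$, and suppose that $D=\theta_R-\theta_L$ is positive semidefinite. Let $v_1,\dots,v_n\in\C^k$ be the columns of the first $k$ rows of $V$, and put
\[
\tau_x=\theta_L+D^{1/2}\Big(\sum_{j\le p_x}v_jv_j^*\Big)D^{1/2}.
\]
Then the steady state of the $k$-component chain is $\E\big[\bigotimes_{x=1}^N\nu_{\tau_x}\big]$.
\end{theorem}
\begin{proof}
The covariance given $G$ is $1\otimes\theta_L+G\otimes D$. So we can write $z_x=\theta_L^{1/2}\xi_x+D^{1/2}w_x$. Here $w_x$ is column $x$ of the first $k$ rows of $W$, and the $\xi_x$ are standard Gaussian vectors, independent of each other and of $W$. By Lemma \ref{stair}a) we may take $w_x=\sum_{j\le p_x}Y_{jx}v_j$. Given $V$, these vectors are independent Gaussians with covariances $\sum_{j\le p_x}v_jv_j^*$.
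\end{proof}

For $k=1$, the vector $(|v_j|^2)_{j\le n}$ is uniform on the simplex. So $\tau_x$ is the $p_x$-th order statistic of $n-1$ uniform variables on $[\theta_L,\theta_R]$. For $\delta=0$ this is the known steady state of the harmonic chain. For $\delta=1$ it is the steady state of the alternating KMP chain. This scalar consequence extends to every spin by a direct argument.

\begin{proposition}\label{allspin}
Consider the generalized KMP chain of \cite{GRT} with parameter $s>0$, $\theta_L<\theta_R$ and alternating updates. In the steady state of its hidden parameter model, the normalized gaps $(\theta_{i+1}-\theta_i)/(\theta_R-\theta_L)$, $i=0,\dots,N$, are Dirichlet distributed with parameters $2s(1+\sigma_i-\sigma_{i+1})$. A zero parameter means a zero gap.
\end{proposition}
\begin{proof}
An update of bond $i$ replaces the non-reservoir members of the pair $\theta_i,\theta_{i+1}$ by $B\theta_i+(1-B)\theta_{i+1}$, with $B\sim\Beta(2s,2s)$ \cite{GRT}. It thus cuts gap $i$ in two and adds the pieces to the neighbouring gaps. At a boundary bond one piece stays in place. Represent the gaps by independent Gamma variables divided by their sum, which is conserved. An enabled gap has law $\Gamma(4s)$, so its two pieces are independent with law $\Gamma(2s)$. This produces the parameters of the new $\sigma$. Convergence follows as in Lemma \ref{memory}, applied to the mean distance between two coupled copies.
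\end{proof}

\subsection{Pressure and correlations}
The next result is a non-commutative version of the pressure associated with the large deviation functional of \cite{BGL}, which was derived for the scalar harmonic chain in \cite{CFFGR}.

\begin{corollary}
Fix $k$ and matrices $0<\theta_L<\theta_R$. Let $f$ be a continuous function from $[0,1]$ to the Hermitian $k\times k$ matrices, with $f(y)<\theta_R^{-1}$ for all $y$. In the steady state,
\[
\lim_{N\to\infty}\frac1N\log\E\,e^{\sum_xz_x^*f(x/N)z_x}
=\sup_\tau\int_0^1\Big[\log\frac{\det\tau'(y)}{\det(\theta_R-\theta_L)}-\log\det\big(1-f(y)\tau(y)\big)\Big]dy .
\]
The supremum runs over absolutely continuous paths from $\theta_L$ to $\theta_R$ with $\tau'$ positive definite.
\end{corollary}
\begin{proof}
Put $\phi(y,\tau)=-\log\det(1-f(y)\tau)$. On $[0,1]\times\{\theta_L\le\tau\le\theta_R\}$ this function is continuous, and Lipschitz in $\tau$. By Theorem \ref{temp} the expectation equals $\E\exp\sum_x\phi(x/N,\tau_x)$.

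Split $\{1,\dots,n\}$ into $m$ consecutive blocks of sizes $n_j=n/m+O(1)$. Let $B_j$ be the sum of $v_iv_i^*$ over block $j$, and put $t_j=\theta_L+D^{1/2}(B_1+\dots+B_j)D^{1/2}$. An increasing path from $\theta_L$ to $\theta_R$ has total variation at most $\tr D$. Hence $\frac1N\sum_x\phi(x/N,\tau_x)$ differs from $\frac1m\sum_j\phi(j/m,t_j)$ by a uniform error, which vanishes as $N\to\infty$ and then $m\to\infty$.

The $B_j$ have the matrix Dirichlet density, proportional to $\prod_j(\det B_j)^{n_j-k}$ on the set $\{B_j>0,\ \sum_jB_j=1\}$ \cite{OR}. Laplace's method shows that the discretized pressure converges to
\[
\max_{B}\ \frac1m\sum_{j=1}^m\big[\log\det(mB_j)+\phi(j/m,t_j)\big].
\]
The first terms add up to $\int\log(\det\tau'/\det D)$ for the piecewise linear path through the $t_j$. By concavity of $\log\det$, no other path through these points gives a larger value. So the maximum tends to the stated supremum as $m\to\infty$.
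\end{proof}

We write $\mathrm{Wg}_n$ for the Weingarten function of $U(n)$, the inverse of $\pi\mapsto n^{\#\text{cycles}(\pi)}$ in the group algebra of $S_k$.

\begin{corollary}\label{loops}
For distinct sites $x_1,\dots,x_k$, and with $\gamma$ the cycle $(1\,2\,\dots\,k)$,
\[
\E\big[G_{x_1x_2}G_{x_2x_3}\cdots G_{x_kx_1}\big]
=\sum_{\pi\in S_k}\mathrm{Wg}_n(\pi^{-1}\gamma)\prod_{c\text{ cycle of }\pi}\ \min_{j\in c}\,p_{x_j}.
\]
\end{corollary}
\begin{proof}
With indices modulo $k$, the left side is $\E\prod_jW_{j,x_j}\overline{W_{j,x_{j+1}}}$. Let $\Pi_p$ be the projection on the first $p$ coordinates. By Lemma \ref{stair}a), conditioning on $V$ turns the expectation into $\E\prod_j(V\Pi_{p_{x_j}}V^*)_{j,j-1}$. Now apply the Weingarten formula \cite{CS}. The row and column indices select a single full cycle, and the trace of a product of the projections $\Pi_p$ is the smallest of their ranks.
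\end{proof}

\begin{remark}
For example, $\E|G_{xy}|^2=p_x(n-p_y)/(n(n^2-1))$ for $x<y$. In general, let $x_j/N\to y_j$. The asymptotics of $\mathrm{Wg}_n$ \cite{CS} show that $N^{k-1}$ times the loop correlation tends to the free cumulant of the indicator functions of the intervals $[0,y_j]$. This is the expression that Biane \cite{Bi} obtained for the QSSEP by combinatorial means. Here it appears because the hidden temperatures are randomly rotated projections.
\end{remark}

\section{The spectrum of the hidden covariance}\label{sec5}
In the fermion chain, the eigenvalues of $\Theta_I$ determine the spectrum of the reduced state on $I$. The von Neumann entropy of that state is \cite{Pe}
\[
\mathcal S(I)=\tr\mathsf s(\Theta_I),\qquad \mathsf s(\lambda)=-\lambda\log\lambda-(1-\lambda)\log(1-\lambda).
\]
Throughout this section we write $\ell(\lambda)=\log\frac\lambda{1-\lambda}$.

\subsection{Finite chains}
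\begin{theorem}\label{spec}
The eigenvalues of a matrix with law $\Xi(a,r)$ have joint density proportional to
\begin{equation}\label{eig}
\prod_{i<j}(\lambda_i-\lambda_j)\;\det\Big[\lambda_j^{a_i-1}(1-\lambda_j)^{r-a_i-1}\,\ell(\lambda_j)^{m_i}\Big]_{i,j=1}^d
\qquad\text{on }(0,1)^d,
\end{equation}
where $m_i$ is the number of indices $i'<i$ with $a_{i'}=a_i$.

This applies to $G$ in Theorem \ref{main} and, in the setting of Section \ref{sec4}, to $G_I$ for every set $I$. In particular, consider the harmonic dynamics with $b_L=b_R=1$ and an interval $I$ that has $k_L$ sites to its left and $k_R$ sites to its right. The eigenvalues of $G_I$ have density proportional to
\[
\prod_{i<j}(\lambda_i-\lambda_j)\big(\ell(\lambda_i)-\ell(\lambda_j)\big)\prod_j\lambda_j^{k_L}(1-\lambda_j)^{k_R}.
\]
\end{theorem}
\begin{proof}
We use the Gelfand--Naimark formula \cite{GN}. If $H$ has distinct eigenvalues $h_1,\dots,h_d$, then
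\[
\int_{U(d)}\Delta_p(VHV^*)\,dV
=\frac{\prod_{j=1}^{d-1}j!\;\det\big[h_j^{\,p_i+d-i}\big]}{\prod_{i<j}(h_i-h_j)\,\prod_{i<j}(p_i-i-p_j+j)},
\]
extended by continuity when some of the $p_i-i$ coincide. In our case $p_i+d-i=a_i+d-1$ and $h_j=\lambda_j/(1-\lambda_j)$, so that
\[
\prod_{i<j}(h_i-h_j)=\prod_{i<j}(\lambda_i-\lambda_j)\prod_j(1-\lambda_j)^{1-d}.
\]
By Weyl's integration formula, the eigenvalue density is the unitary average of \eqref{dens} multiplied by $\prod_{i<j}(\lambda_i-\lambda_j)^2$. This gives \eqref{eig} when the $a_i$ are distinct. When they coincide, rows are replaced by their successive derivatives in $a_i$, and each derivative produces a factor $\ell(\lambda_j)$.

For the interval, Lemma \ref{stair}b) gives $a_j=k_L+1$ and $r-a_j=k_R+1$ for all $j$. The determinant is then a Vandermonde determinant in the $\ell(\lambda_j)$, times the weights.
\end{proof}

The density \eqref{eig} is a product of two determinants, so the spectrum is a determinantal point process \cite{Bo}. Formula \eqref{intro2} is the case $k_L=k_R=0$.

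\subsection{Long chains}
We return to the setting of Section \ref{sec4}, with an arbitrary $\sigma$ for each $N$.

\begin{theorem}\label{limit}
Let $0\le\alpha<\beta\le1$, $c=\beta-\alpha$ and $I=\{x:\alpha N<x\le\beta N\}$. The empirical spectral measure of $G_I$ converges in probability to a deterministic law $\mu_{\alpha,\beta}$ on $[0,1]$. It is characterized by
\begin{equation}\label{stieltjes}
\int\frac{\mu_{\alpha,\beta}(d\lambda)}{1-q\lambda}=\frac{(e^{cw}-1)(1+\alpha w)}{cw},
\qquad q=1-e^{-cw}\,\frac{1-(1-\beta)w}{1+\alpha w},
\end{equation}
for all $w<0$ close enough to $0$. For the whole chain,
\begin{equation}\label{cauchy}
\mu_{0,1}(d\lambda)=\frac{d\lambda}{\lambda(1-\lambda)\,\big(\pi^2+\ell(\lambda)^2\big)} .
\end{equation}
\end{theorem}

The law \eqref{cauchy} is the one found for the QSSEP in \cite{BH}.

\begin{proof}
We compute the spectrum of the two sides of Lemma \ref{stair}a), using the standard equation for a matrix with a variance profile (see \cite{HLN}).

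\emph{Step 1: the equation.} Let $Z$ be an $n\times d$ matrix, $d\le n$, with independent centred complex Gaussian entries of variances $s_{ij}\le1$. Fix $\rho\le-2$, and put
\[
Q=(\rho-ZZ^*/n)^{-1},\qquad \tilde Q=\big(1-Z^*Z/(n\rho)\big)^{-1}.
\]
Both matrices have norm at most one. Consider the system
\begin{equation}\label{canon}
g_i=\Big(\rho-\frac1n\sum_js_{ij}\tilde g_j\Big)^{-1},\qquad
\tilde g_j=\Big(1-\frac1n\sum_is_{ij}g_i\Big)^{-1}.
\end{equation}
Schur's complement formula expresses $1/Q_{ii}$ through a quadratic form in row $i$ of $Z$, whose matrix is $\tilde Q$ computed without that row. The form is within $O(n^{-1/2})$ of its conditional mean in $L^2$. Restoring the row is a rank one perturbation, which changes the mean by $O(1/n)$. The same holds for $1/\tilde Q_{jj}$ and column $j$. So $(Q_{ii},\tilde Q_{jj})$ solves \eqref{canon} up to errors $O(n^{-1/2})$ in $L^2$, uniformly in the profile.

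The composition of the two maps in \eqref{canon} is a contraction of $[1/\rho,0]^n$ with constant at most $1/4$. Hence \eqref{canon} has a unique solution there, and $\frac1n\tr Q-\frac1n\sum_ig_i=O(n^{-1/2})$ in $L^2$.

\emph{Step 2: the staircase.} Let $Z$ consist of the columns of $Y$ in $I$, so that $s_{ix}=\mathbf 1(i\le p_x)$ with $p_x=x+O(1)$. The continuum version of \eqref{canon} is also a contraction, and its solution $g(y)$ solves the discrete system up to $o(1)$. Therefore $\frac1n\tr Q\to q:=\int_0^1g$ in probability.

With $F(x)=1-\int_0^xg$ and $\Phi=1/g$, the continuum system reads
\[
F'=-1/\Phi,\qquad \Phi'=\mathbf 1_{(\alpha,\beta)}/F,\qquad F(0)=1,\qquad\Phi(1)=\rho .
\]
On $[\alpha,\beta]$ the product $F\Phi$ is a negative constant, which we call $1/w$, and so $F'=-wF$ there. Outside this interval $\Phi$ is constant. We find in turn
\[
F(\alpha)=\frac1{1+\alpha w},\qquad F(\beta)=\frac{e^{-cw}}{1+\alpha w},\qquad
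\rho=\frac{e^{cw}(1+\alpha w)}{w},\qquad F(1)=F(\beta)\big(1-(1-\beta)w\big).
\]
Thus $q=1-F(1)$ is as in \eqref{stieltjes}. As $\rho$ runs over $(-\infty,-2]$, the parameter $w$ covers all negative values close to $0$.

\emph{Step 3: the Gaussian rows.} Now take the columns of $W$ in $I$, and condition on $G$. Multiplying on the right by a unitary does not change $ZZ^*$. We may therefore assume $s_{ij}=\lambda_j$, where the $\lambda_j$ are the eigenvalues of $G_I$. Then all $g_i$ are equal to one number $g$, and \eqref{canon} becomes
\[
\frac1n\sum_j\frac1{1-g\lambda_j}=\rho g-1+\frac dn .
\]
By Lemma \ref{stair}a), $\tr Q$ has the same law as in Step 2. So $g\to q$ in probability, and
\[
\frac1n\sum_j\frac1{1-q\lambda_j}\longrightarrow\rho q-1+c=\frac{(e^{cw}-1)(1+\alpha w)}{w}.
\]
A measure on $[0,1]$ is determined by this transform on an interval of values of $q$. This proves the convergence and \eqref{stieltjes}.

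For $\alpha=0$ and $\beta=1$ we have $q=1-e^{-w}$. Analytic continuation gives
\[
\int\frac{\mu_{0,1}(d\lambda)}{y-\lambda}=\Big(y(y-1)\log\frac y{y-1}\Big)^{-1},\qquad y\in\C\setminus[0,1].
\]
Stieltjes inversion yields the density \eqref{cauchy}. It has total mass one, so there is no singular part.
\end{proof}

\begin{corollary}
In the fermion chain with $\theta_L=0$ and $\theta_R=1$, the entropy of the interval in Theorem \ref{limit} satisfies $\mathcal S(I)/N\to c\int\mathsf s\,d\mu_{\alpha,\beta}$ in probability. For the whole chain the limit is
\[
\log(2\pi)-1-\gamma_{\rm E}=0.2606\ldots,
\]
where $\gamma_{\rm E}$ is Euler's constant, whereas local equilibrium would give $1/2$. The mutual information between the first $\lfloor\beta N\rfloor$ sites and the rest, divided by $N$, converges in probability to a constant which is at least $\beta^2(1-\beta)^2$.
\end{corollary}

An extensive mutual information in driven fermion chains was predicted in \cite{GH}.

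\begin{proof}
The convergence follows from Theorem \ref{limit}, since $\mathsf s$ is continuous.

The law $\mu_{0,1}$ is symmetric about $1/2$, and
\[
-\lambda\log\lambda=\int_0^\infty\Big(\frac\lambda{\lambda+t}-\frac\lambda{1+t}\Big)dt .
\]
Substitute $t=1/(e^y-1)$ and use \eqref{stieltjes} with $w=-y$. This gives
\[
\int\mathsf s\,d\mu_{0,1}=2\int_0^\infty\Big(\frac1{e^y-1}-\frac1y+\frac12\Big)\frac{dy}{e^y-1}.
\]
With an extra factor $y^{\kappa}$, the last integral equals
\[
\Gamma(1+\kappa)\big(\zeta(\kappa)-\tfrac12\zeta(1+\kappa)\big)-\Gamma(\kappa)\zeta(\kappa),
\]
where $\Gamma$ and $\zeta$ now denote the functions of Euler and Riemann. This holds for $\kappa>1$ term by term, and by analytic continuation near $\kappa=0$. Its limit at $\kappa=0$ is $\frac12(\log2\pi-1-\gamma_{\rm E})$.

Finally, let $I$ and $I^c$ be the two parts of the chain. The function $\mathsf s(\lambda)+2\lambda^2$ is concave, so its trace does not decrease when the off-diagonal blocks of $G$ are removed. Hence
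\[
\mathcal S(I)+\mathcal S(I^c)-\mathcal S(I\cup I^c)\ge4\sum_{x\in I,\,y\in I^c}|G_{xy}|^2 .
\]
By Corollary \ref{loops}, the mean of the right side is $N\beta^2(1-\beta)^2+O(1)$. The left side divided by $N$ is bounded and converges in probability to a constant, which is therefore at least $\beta^2(1-\beta)^2$.
\end{proof}

\end{document}
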